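\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts,mathtools}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\newcommand{\KG}{\operatorname{KG}}
\newcommand{\od}{\overline{\xi}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Generalized orthogonality dimensions of Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\od_r(G)$ be the least dimension of a Euclidean space in which the
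vertices of a graph $G$ can be assigned $r$-dimensional subspaces so that
adjacent vertices receive orthogonal subspaces. Golovnev and Haviv asked
whether, for the Kneser graph $\KG(n,k)$, this parameter agrees with Stahl's
conjectured value of the $r$-fold chromatic number up to an additive term
independent of $n$. We show that it does. For $k\ge2$, $n\ge2k$, and $r=qk-t$
with $q\ge1$ and $0\le t\le k-1$, we prove
\[
        qn-kt\le \od_r\left(\KG(n,k)\right)\le qn-2t,
\]
and for large $n$ we improve the lower bound to $qn-t(t+1)$. The proof resembles
a diagonal-submatrix argument of Hu and Tang for faithful representations, but
treats arbitrary ones. The diagonal blocks may now be singular, and we show that the
rank they lose reappears in $k$ mutually orthogonal subspaces. As consequences,
we obtain the exact value for $r\equiv-1\pmod k$ and $n\ge2k(k-1)$, prove that
$\od_r(\KG(n,k))$ is eventually an affine function of $n$, and raise the best
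lower bound on $\od_4(\KG(n,3))$ from $3n/2-O(1)$ to $2n-6$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Orthogonal representations relax graph colorings by replacing disjoint sets of
colors with orthogonal subspaces. Let $G$ be a finite simple graph, and let $r$
be a positive integer. An \emph{orthogonal $r$-subspace representation} of $G$
in $\R^N$ is a family $(U_v)_{v\in V(G)}$ of $r$-dimensional subspaces of
$\R^N$ such that
\[
        \{u,v\}\in E(G)
        \quad\Longrightarrow\quad
        U_u\perp U_v.
\]
The least $N$ for which such a family exists is the \emph{generalized
orthogonality dimension} $\od_r(G)$. Restricting to coordinate subspaces gives
the $r$-fold chromatic number $\chi_r(G)$, so $\od_r(G)\le\chi_r(G)$. We follow
\cite{GH} in imposing orthogonality on edges; in \cite{HT} it is imposed on
nonedges. Our representations need not be faithful, that is, nonadjacent
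vertices may also receive orthogonal subspaces.

For $n\ge2k$, the Kneser graph $\KG(n,k)$ has as vertices the $k$-subsets of
$[n]=\{1,\ldots,n\}$, and its edges are the disjoint pairs. Throughout, we write
\begin{equation}\label{eq:qt}
        r=qk-t,
        \qquad
        q=\lceil r/k\rceil,
        \qquad
        0\le t\le k-1.
\end{equation}
In 1976, Stahl \cite{Stahl76} proved that
\begin{equation}\label{eq:stahl}
        \chi_r\left(\KG(n,k)\right)\le q(n-2k)+2r=qn-2t
\end{equation}
and conjectured that equality always holds. The case $r=1$ is Lov\'asz's theorem
\cite{Lovasz78}. The conjecture is open in general, but \eqref{eq:stahl} is
known to be sharp up to an additive term depending only on $k$
\cite{CGJ,Stahl98}. The proofs of this fact use theorems of Hilton--Milner type
to describe the large color classes. A subspace representation has no color
classes, and the known lower bounds for $\od_r$ have been much weaker.

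Haviv \cite{HavivTop} proved that $\od_1(\KG(n,k))=n-2k+2$, and Alishahi and
Meunier \cite{AM} extended this to every field. A result of Bukh and Cox
\cite[Proposition~23]{BC} gives $\od_r(\KG(n,k))\ge rn/k$, which is sharp when
$t=0$. Golovnev and Haviv \cite{GH} proved that $\od_r(\KG(n,2))=qn-2t$. For
$r\ge k\ge3$ and $t\ge1$, they obtained
\begin{equation}\label{eq:GH}
        \od_r\left(\KG(n,k)\right)
        \ge
        \left(q-\frac{t-1}{k-1}\right)n-c(k,r)
\end{equation}
for some constant $c(k,r)$. When $t\ge2$, the coefficient of $n$ in
\eqref{eq:GH} is smaller than the one in \eqref{eq:stahl}. For $r=k+1$, for
example, the two coefficients are $k/(k-1)$ and $2$. They raised the following
question \cite[Section~1.1.1]{GH}.

\begin{problem}[\cite{GH}]\label{prob:GH}
Is $\od_r(\KG(n,k))$ equal to $qn-2t$, at least up to an additive term
independent of $n$?
\end{problem}

We answer Problem~\ref{prob:GH} affirmatively, with an explicit additive term
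that is also bounded independently of $r$.

\begin{theorem}\label{thm:main}
Let $n,k,r$ be integers with $k\ge2$, $n\ge2k$, and $r\ge1$, and define $q,t$ by
\eqref{eq:qt}. Then
\begin{equation}\label{eq:main}
        qn-kt\le\od_r\left(\KG(n,k)\right)\le qn-2t.
\end{equation}
Moreover, if $n\ge k^2+kt(k-t-1)$, then
\begin{equation}\label{eq:main-large}
        \od_r\left(\KG(n,k)\right)\ge qn-t(t+1).
\end{equation}
\end{theorem}

\begin{remark}[The exact value]\label{rem:exact}
The two sides of \eqref{eq:main} differ by $(k-2)t\le(k-1)(k-2)$. They coincide
when $k=2$ or $t=0$, which are the known exact cases mentioned above, and
\eqref{eq:main-large} adds the case $t=1$ for large $n$. We do not prove that
$\od_r(\KG(n,k))=qn-2t$ in general; this would imply Stahl's conjecture. In
particular, for the case $k=3$, $r=4$ singled out in \cite{GH}, we determine the
value only to within $2$.
\end{remark}

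Our proof has a parallel in the recent work of Hu and Tang \cite{HT} on the minimum
rank of complements of threshold Kneser graphs. They use Lagrange interpolation
to attach to each $k$-set $S$ a space of polynomials, in such a way that the
pairing between the spaces of $S$ and $T$ is a sum of local terms indexed by
$S\cap T$. Their lower bound isolates these terms. Fix two disjoint sets $A$ and
$B$, and take the rows $A\cup\{j\}$ and the columns $B\cup\{j\}$. The resulting
submatrix is diagonal, and faithfulness makes its diagonal entries nonzero.

For subspaces the same submatrix is block diagonal, and it gives Stahl's value
exactly if every block has rank at least $q$. Without a faithfulness hypothesis,
however, the blocks can vanish. We overcome this in two steps. First, we use $k$
disjoint sets, called \emph{anchors}, in place of $A$ and $B$. After the
representation has been saturated, each anchor recovers at least a $1/k$ share
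of the rank missing from the blocks, and the recovered subspaces are mutually
orthogonal. Second, we choose each anchor so that adjoining any further element
raises the dimension of its subspace by at least $q$. Each anchor costs at most
$t$ dimensions, which accounts for the term $kt$. No topology is used.

\subsection*{Paper organization}

Section~\ref{sec:prelim} contains two preliminary lemmas and treats, by the
method of \cite{HT}, the representations whose diagonal blocks have rank at
least $q$. Section~\ref{sec:block} proves a dimension inequality for arbitrary
representations and arbitrary anchors. In Section~\ref{sec:anchors} we select
the anchors and deduce Theorem~\ref{thm:main}. Section~\ref{sec:consequences}
gives the consequences and compares the proof with the approach of \cite{GH}.

\section{Preliminaries and the upper bound}\label{sec:prelim}

We abbreviate $A\cup\{j\}$ to $A+j$. For subspaces $E,F\subseteq\R^N$, let
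$\rho(E,F)$ be the rank of the inner product restricted to $E\times F$. Thus
\begin{equation}\label{eq:rho}
        \dim E=\dim(E\cap F^\perp)+\rho(E,F).
\end{equation}

\begin{lemma}\label{lem:block}
Let $E_j,F_j$, $j\in J$, be finitely many subspaces of $\R^N$ with
$E_j\perp F_{j'}$ whenever $j\ne j'$. Then
\[
        \rho\Bigl(\sum_{j\in J}E_j,\sum_{j\in J}F_j\Bigr)
        =
        \sum_{j\in J}\rho(E_j,F_j).
\]
\end{lemma}

\begin{proof}
The left-hand side is the rank of the matrix of inner products between any
spanning lists of the two sums. Concatenating bases of the $E_j$, and bases of
the $F_j$, makes this matrix block diagonal with blocks of rank $\rho(E_j,F_j)$.
\end{proof}

For small $n$ we use the bound that follows from \cite{BC}. Here is a proof by
Hoffman's eigenvalue argument.

\begin{lemma}\label{lem:fractional}
If $n\ge2k$, then $\od_r(\KG(n,k))\ge rn/k$.
\end{lemma}

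\begin{proof}
Given a representation $(U_S)$ in $\R^N$, let $\Pi_S$ be the orthogonal
projection onto $U_S$. Let $\Pi$ be the average of the $\Pi_S$, and put
$\tau=\tr\Pi^2$. The matrices $D_S=\Pi_S-\Pi$ have mean zero, and
$\E\tr D_S^2=r-\tau$. The adjacency matrix of $\KG(n,k)$, divided by the degree,
has least eigenvalue $-k/(n-k)$; see \cite{Lovasz79}. Averaging over all edges
$\{S,T\}$ therefore gives
\[
        0=\E\tr(\Pi_S\Pi_T)=\tau+\E\tr(D_SD_T)
        \ge\tau-\frac{k}{n-k}(r-\tau).
\]
Hence $\tau\le kr/n$. Since $\tau\ge(\tr\Pi)^2/N=r^2/N$, we obtain $N\ge rn/k$.
\end{proof}

The upper bound in Theorem~\ref{thm:main} is a consequence of \eqref{eq:stahl}.
The next proposition gives a second proof, together with a matching lower
bound in a special case. Its construction is that of \cite[Sections~3 and~4]{HT}, with $q$
interpolation nodes for each element and without the final exterior power. Its
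second half is the block form of the lower bound in \cite[Section~2]{HT}.

\begin{proposition}\label{prop:model}
Let $k\ge2$ and $n\ge2k$. Among the orthogonal $r$-subspace representations of
$\KG(n,k)$ that satisfy
\begin{equation}\label{eq:full-blocks}
        \rho(U_S,U_T)\ge q
        \qquad\text{whenever }|S\cap T|=1,
\end{equation}
the least dimension is $qn-2t$.
\end{proposition}

\begin{proof}
Put $m=qn-2t$, so that $r\le m\le qn$. Choose real numbers
$\alpha_1<\cdots<\alpha_{qn}$ and $\beta_1<\cdots<\beta_m$, all distinct, such
that exactly $i$ of the $\alpha_u$ are smaller than $\beta_i$. Partition $[qn]$
into sets $I_1,\ldots,I_n$ of size $q$. For $X\subseteq[n]$, let
$I(X)=\bigcup_{j\in X}I_j$, and define
\[
        h_X(x)=\prod_{u\in I(X)}(x-\alpha_u),
        \qqu p(x)=\prod_{i=1}^m(x-\beta_i),
        \qquad
        w_i=\frac1{p'(\beta_i)h_{[n]}(\beta_i)}.
\]
The two factors in the denominator of $w_i$ have signs $(-1)^{m-i}$ and
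$(-1)^{qn-i}$, so $w_i>0$. For a $k$-set $S$ and a real polynomial $a$ of degree
less than $r$, put
\[
        v_S(a)=\bigl(\sqrt{w_i}\,a(\beta_i)h_{[n]\setminus S}(\beta_i)\bigr)_{i=1}^m .
\]
Since $r\le m$, these vectors form an $r$-dimensional subspace $U_S$ of $\R^m$.

Let $S,T$ be $k$-sets, and let $a,b$ have degree less than $r$. In the rational
function
\[
        \frac{ab\,h_{[n]\setminus S}\,h_{[n]\setminus T}}{p\,h_{[n]}}
        =
        \frac{ab\,h_{[n]\setminus(S\cup T)}}{p\,h_{S\cap T}},
\]
the degree of the numerator minus that of the denominator is at most
$2r-2+2q(n-k)-m-qn=-2$. Its residues therefore sum to zero. Those at the
$\beta_i$ add up to $\langle v_S(a),v_T(b)\rangle$, and so
\begin{equation}\label{eq:residue}
        \langle v_S(a),v_T(b)\rangle
        =
        -\sum_{u\in I(S\cap T)}
        \frac{h_{[n]\setminus(S\cup T)}(\alpha_u)}
             {p(\alpha_u)h_{S\cap T}'(\alpha_u)}\,a(\alpha_u)b(\alpha_u).
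\end{equation}
If $S\cap T=\varnothing$, the sum is empty and $U_S\perp U_T$. If $|S\cap T|=1$,
it has $q$ terms with nonzero coefficients. As $q\le r$, the values of $a$ and
of $b$ at these $q$ nodes are arbitrary, whence $\rho(U_S,U_T)=q$.

Conversely, let $(U_S)$ be a representation in $\R^N$ satisfying
\eqref{eq:full-blocks}. Partition $[n]$ into $S_0$, $T_0$, and $J$, with
$|S_0|=|T_0|=k$, and choose $(k-1)$-sets $A\subset S_0$ and $B\subset T_0$. Put
\[
        E=U_{S_0}+\sum_{j\in J}U_{A+j},
        \qquad
        F=\sum_{j\in J}U_{B+j}.
\]
Then $U_{S_0}\subseteq E\cap F^\perp$, and Lemma~\ref{lem:block} gives
$\rho(E,F)\ge q|J|$. By \eqref{eq:rho}, $\dim E\ge r+q(n-2k)$. Finally
$E\perp U_{T_0}$, so $N\ge2r+q(n-2k)=qn-2t$.
\end{proof}

\section{A block-diagonal estimate for arbitrary representations}\label{sec:block}

We now drop hypothesis \eqref{eq:full-blocks}. In this section and the next, fix
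$k\ge2$, $n\ge2k$, and an orthogonal $r$-subspace representation $(U_S)$ of
$\KG(n,k)$ in $\R^N$.

\subsection{Saturation}

We first enlarge the given subspaces and assign subspaces to the smaller sets as
well. Let $\mathcal X$ be the family of all subsets of $[n]$ of size at most
$k$.

\begin{lemma}\label{lem:saturation}
There are subspaces $W_X\subseteq\R^N$, $X\in\mathcal X$, such that
$W_S\supseteq U_S$ for every $k$-set $S$ and
\begin{equation}\label{eq:saturated}
        W_X=\{x\in\R^N: x\perp W_Y\text{ for all }Y\in\mathcal X
        \text{ with }X\cap Y=\varnothing\}
\end{equation}
for every $X\in\mathcal X$. In particular, $W_\varnothing=0$, and
$W_X\subseteq W_{X'}$ whenever $X\subseteq X'$.
\end{lemma}

\begin{proof}
Consider the families $(W_X)_{X\in\mathcal X}$ such that $W_S\supseteq U_S$ for
every $k$-set $S$ and $W_X\perp W_Y$ whenever $X\cap Y=\varnothing$. One such
family is obtained from $(U_S)$ by giving the zero subspace to all smaller sets.
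Choose one that maximizes $\sum_X\dim W_X$.

The right-hand side of \eqref{eq:saturated} contains $W_X$. If $X$ is nonempty,
then $X$ is not disjoint from itself, so replacing $W_X$ by this right-hand side
preserves both conditions. Maximality now gives \eqref{eq:saturated} for
$X\ne\varnothing$. A vector orthogonal to every $W_Y$ consequently lies in
$W_{\{1\}}$ and is orthogonal to $W_{\{1\}}$, so it is zero. Hence for
$X=\varnothing$ both sides of \eqref{eq:saturated} are zero. Monotonicity is
immediate from \eqref{eq:saturated}.
\end{proof}

We fix such a family and call it the \emph{saturated system}. For a set $A$ with
$|A|\le k-1$ and an element $j\notin A$, define
\[
        P(A,j)=W_{A+j}\cap W_A^\perp.
\]
Since $W_A\subseteq W_{A+j}$, we have
\begin{equation}\label{eq:increment}
        \dim P(A,j)=\dim W_{A+j}-\dim W_A.
\end{equation}

\subsection{An inequality for one anchor}

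For fixed $A$, the spaces $P(A,j)$ need not be linearly independent. Saturation
limits their dependence to a factor of $k$.

\begin{lemma}\label{lem:sharing}
Let $A\subseteq[n]$ with $|A|\le k-1$, let $J\subseteq[n]\setminus A$, and let
$M_j$ be a subspace of $P(A,j)$ for each $j\in J$. Then
\[
        \dim\sum_{j\in J}M_j\ge\frac1k\sum_{j\in J}\dim M_j.
\]
\end{lemma}

\begin{proof}
Put $M=\sum_{j\in J}M_j$ and $e=\dim M$. Since $M\perp W_A$, we have
$M\cap W_A=0$. By \eqref{eq:saturated}, no nonzero vector of $M$ is orthogonal
to all the spaces $W_Y$ with $Y\in\mathcal X$ and $Y\cap A=\varnothing$. The
functionals $\langle\,\cdot\,,y\rangle$, with $y$ in one of these spaces,
therefore span the dual of $M$. Choose a basis among them, given by vectors
$y_i\in W_{Y_i}$, $1\le i\le e$.

If $j\notin Y_i$, then $Y_i$ is disjoint from $A+j$, and $y_i\perp M_j$. Thus a
vector of $M_j$ is determined by its inner products with those $y_i$ for which
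$j\in Y_i$. It follows that
\[
        \sum_{j\in J}\dim M_j
        \le
        \sum_{j\in J}|\{i:j\in Y_i\}|
        \le
        \sum_{i=1}^e|Y_i|
        \le ke.
\qedhere
\]
\end{proof}

\subsection{Combining \texorpdfstring{$k$}{k} anchors}

The following inequality is the main step. Its proof applies
Lemma~\ref{lem:block} to the nondegenerate part of each diagonal block, and
Lemma~\ref{lem:sharing} to the kernels.

\begin{proposition}\label{prop:key}
Let $A_1,\ldots,A_k$ be pairwise disjoint, possibly empty, subsets of $[n]$,
each of size at most $k-1$. Put $J=[n]\setminus(A_1\cup\cdots\cup A_k)$. Then
\begin{equation}\label{eq:key}
        N\ge
        \sum_{\ell=1}^k\dim W_{A_\ell}
        +
        \frac1k\sum_{\ell=1}^k\sum_{j\in J}
        \bigl(\dim W_{A_\ell+j}-\dim W_{A_\ell}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
For $\ell\in[k]$ and $j\in J$, write $P_{\ell,j}=P(A_\ell,j)$. The sets
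$A_\ell+j$ and $A_{\ell'}+j'$ are disjoint when $\ell\ne\ell'$ and $j\ne j'$, so
\begin{equation}\label{eq:rook}
        P_{\ell,j}\perp P_{\ell',j'}
        \qquad(\ell\ne\ell',\ j\ne j').
\end{equation}
Define
\[
        C_{\ell,j}=\sum_{\ell'\ne\ell}P_{\ell',j},
        \qquad
        K_{\ell,j}=P_{\ell,j}\cap C_{\ell,j}^\perp,
        \qquad
        \rho_{\ell,j}=\rho(P_{\ell,j},C_{\ell,j}).
\]
By \eqref{eq:rho},
\begin{equation}\label{eq:split}
        \dim P_{\ell,j}=\dim K_{\ell,j}+\rho_{\ell,j}.
\end{equation}
The definition of $K_{\ell,j}$ supplies the case $j=j'$ that is missing from
\eqref{eq:rook}, so that
\begin{equation}\label{eq:kernel}
        K_{\ell,j}\perp P_{\ell',j'}
        \qquad(\ell\ne\ell',\ j,j'\in J).
\end{equation}

Assign each $j\in J$ to one index $\ell$ for which $\rho_{\ell,j}$ is largest,
and let $J_\ell$ be the set of elements assigned to $\ell$. Put
\[
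        K_\ell=\sum_{j\in J}K_{\ell,j},
        \qquad
        V_\ell=K_\ell+\sum_{j\in J_\ell}P_{\ell,j}.
\]
The sets $J_\ell$ are pairwise disjoint, so \eqref{eq:rook} and
\eqref{eq:kernel} show that $V_1,\ldots,V_k$ are pairwise orthogonal. The spaces
$W_{A_1},\ldots,W_{A_k}$ are also pairwise orthogonal. Moreover, $W_{A_\ell}$ is
orthogonal to every $P_{\ell',j}$: this holds by definition if $\ell'=\ell$, and
by disjointness otherwise. Consequently,
\begin{equation}\label{eq:orthogonal-sum}
        N\ge\sum_{\ell=1}^k\dim W_{A_\ell}+\sum_{\ell=1}^k\dim V_\ell.
\end{equation}

To estimate $\dim V_\ell$, let $C_\ell=\sum_{j\in J_\ell}C_{\ell,j}$. By
\eqref{eq:kernel}, $K_\ell\subseteq V_\ell\cap C_\ell^\perp$. By \eqref{eq:rook},
$P_{\ell,j}\perp C_{\ell,j'}$ for $j\ne j'$, so Lemma~\ref{lem:block} gives
\[
        \rho(V_\ell,C_\ell)
        \ge
        \rho\Bigl(\sum_{j\in J_\ell}P_{\ell,j},C_\ell\Bigr)
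        =
        \sum_{j\in J_\ell}\rho_{\ell,j}.
\]
Combining this with \eqref{eq:rho} and Lemma~\ref{lem:sharing}, we obtain
\[
        \dim V_\ell
        \ge
        \dim K_\ell+\sum_{j\in J_\ell}\rho_{\ell,j}
        \ge
        \frac1k\sum_{j\in J}\dim K_{\ell,j}+\sum_{j\in J_\ell}\rho_{\ell,j}.
\]
Sum over $\ell$. Since a maximum is at least the average, \eqref{eq:split}
yields
\[
        \sum_{\ell=1}^k\dim V_\ell
        \ge
        \sum_{j\in J}
        \Bigl(\frac1k\sum_{\ell=1}^k\dim K_{\ell,j}+\max_\ell\rho_{\ell,j}\Bigr)
        \ge
        \frac1k\sum_{j\in J}\sum_{\ell=1}^k\dim P_{\ell,j}.
\]
Substituting this and \eqref{eq:increment} into \eqref{eq:orthogonal-sum} proves
\eqref{eq:key}.
\end{proof}

\section{The choice of anchors}\label{sec:anchors}

To use \eqref{eq:key}, we need anchors whose subspaces are large and grow by at
least $q$ when any further element is adjoined. Define the \emph{defect} of
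$X\in\mathcal X$ by
\[
        \delta(X)=q|X|-\dim W_X.
\]
This is an integer, $\delta(\varnothing)=0$, and $\delta(S)\le qk-r=t$ for every
$k$-set $S$. The rounding in $q=\lceil r/k\rceil$ enters through the inequality
$t<k$, which prevents the defect from increasing at all $k$ steps of a chain
from $\varnothing$ to a $k$-set.

\begin{lemma}\label{lem:anchor}
For every $Z\subseteq[n]$, there are a set $A\subseteq Z$ with $|A|\le k-1$ and
an integer $\sigma\ge0$ such that
\[
        \dim W_A\ge q|A|-t-\sigma
\]
and
\[
        \dim W_{A+j}-\dim W_A\ge q+\sigma
        \qquad(j\in Z\setminus A).
\]
If some member of $\mathcal X$ contained in $Z$ has defect greater than $t$,
then we may take $\sigma\ge1$.
\end{lemma}

\begin{proof}
The two required inequalities are equivalent to $\delta(A)\le t+\sigma$ and
$\delta(A+j)\le\delta(A)-\sigma$. All sets considered below are members of
$\mathcal X$ contained in $Z$.

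Suppose first that some set has defect greater than $t$. Let $A$ be a largest
such set, and put $\sigma=\delta(A)-t\ge1$. Then $|A|\le k-1$, because $k$-sets
have defect at most $t$. For $j\in Z\setminus A$, the choice of $A$ gives
$\delta(A+j)\le t=\delta(A)-\sigma$.

Suppose now that every set has defect at most $t$. Put $\sigma=0$, and let $A$
be a largest set with $\delta(A)\ge|A|$; the empty set has this property. Then
$|A|\le\delta(A)\le t\le k-1$. For $j\in Z\setminus A$, the choice of $A$ gives
$\delta(A+j)<|A|+1$, and hence $\delta(A+j)\le|A|\le\delta(A)$.
\end{proof}

\begin{proposition}\label{prop:lower}
Suppose that $n\ge k^2$. Then $N\ge qn-kt$. If some member of $\mathcal X$ has
defect greater than $t$, then
\begin{equation}\label{eq:surplus}
        N\ge qn-kt+\frac{n-k^2}{k}.
\end{equation}
\end{proposition}

\begin{proof}
For $\ell=1,\ldots,k$ in turn, apply Lemma~\ref{lem:anchor} to
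$Z=[n]\setminus(A_1\cup\cdots\cup A_{\ell-1})$ to obtain $A_\ell$ and
$\sigma_\ell$. The sets $A_\ell$ are pairwise disjoint, and the set $J$ of
remaining elements has size at least $n-k(k-1)$. By Proposition~\ref{prop:key},
\begin{align*}
        N
        &\ge
        \sum_{\ell=1}^k\bigl(q|A_\ell|-t-\sigma_\ell\bigr)
        +\frac{|J|}{k}\sum_{\ell=1}^k(q+\sigma_\ell)\\
        &=
        qn-kt+\Bigl(\frac{|J|}{k}-1\Bigr)\sum_{\ell=1}^k\sigma_\ell
        \ge
        qn-kt+\frac{n-k^2}{k}\sum_{\ell=1}^k\sigma_\ell.
\end{align*}
The last term is nonnegative, which proves the first assertion. Under the
additional hypothesis we may take $\sigma_1\ge1$, and \eqref{eq:surplus}
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:model} gives the upper bound in \eqref{eq:main}. For
$n\ge k^2$, Proposition~\ref{prop:lower} gives the lower bound. For
$2k\le n<k^2$, Lemma~\ref{lem:fractional} gives
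\[
        \od_r\left(\KG(n,k)\right)\ge\frac{rn}{k}=qn-\frac{tn}{k}\ge qn-kt.
\]
This proves \eqref{eq:main} for all admissible parameters.

We turn to \eqref{eq:main-large}, which coincides with \eqref{eq:main} when
$t=0$. Let $t\ge1$ and $n\ge k^2+kt(k-t-1)$, and consider the saturated system
of a representation in $\R^N$. If some set has defect greater than $t$, then
\eqref{eq:surplus} gives
\[
        N\ge qn-kt+t(k-t-1)=qn-t(t+1).
\]
Otherwise, every $(t+1)$-set $X$ satisfies $\dim W_X\ge r'$, where
$r'=q(t+1)-t$. Choosing an $r'$-dimensional subspace in each of these spaces
produces an orthogonal $r'$-subspace representation of $\KG(n,t+1)$ in $\R^N$.
The pair $(t+1,r')$ determines the same $q$ and $t$ in \eqref{eq:qt} as $(k,r)$
does. Applying \eqref{eq:main} to this pair gives $N\ge qn-(t+1)t$.
\end{proof}

\section{Consequences and related remarks}\label{sec:consequences}

When $t=1$, the bound \eqref{eq:GH} has the correct coefficient but an
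unspecified constant. Theorem~\ref{thm:main} identifies the constant for large
$n$.

\begin{corollary}\label{cor:t1}
Let $k\ge2$, $q\ge1$, and $n\ge2k(k-1)$. Then
\[
        \od_{qk-1}\left(\KG(n,k)\right)=qn-2.
\]
\end{corollary}

\begin{proof}
For $t=1$, the condition for \eqref{eq:main-large} reads $n\ge2k(k-1)$, and its
right-hand side equals the upper bound in \eqref{eq:main}.
\end{proof}

For general $t$, the additive term eventually stabilizes.

\begin{corollary}\label{cor:affine}
For all $k\ge2$ and $r\ge1$, there is an integer $c$ with $2t\le c\le t(t+1)$
such that $\od_r(\KG(n,k))=qn-c$ for all sufficiently large $n$.
\end{corollary}

\begin{proof}
Put $c_n=qn-\od_r(\KG(n,k))$. By Theorem~\ref{thm:main}, $2t\le c_n\le t(t+1)$
for large $n$, so it suffices to show that the integers $c_n$ are eventually
nondecreasing.

Let $n>k^2+kt(k-2)$, and take the saturated system of a representation of least
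dimension $N$. Every defect is at most $t$, since otherwise \eqref{eq:surplus}
would give $N>qn-2t$. In $\R^N\oplus\R^q$, assign $W_S$ to each $k$-set
$S\subseteq[n]$, and assign $W_X\oplus\R^q$ to $X\cup\{n+1\}$ for each
$(k-1)$-set $X\subseteq[n]$. All these spaces have dimension at least $r$, and
disjoint sets receive orthogonal spaces. Thus $\od_r(\KG(n+1,k))\le N+q$, that
is, $c_{n+1}\ge c_n$.
\end{proof}

The case $k=3$, $r=4$ is of particular interest in \cite{GH} because of the
following result of Haviv \cite[Theorem~1.3]{HavivApprox}: for every fixed graph
$F$, it is NP-hard to decide whether an input graph $G$ satisfies
$\od_1(G)\le\od_3(F)$ or $\od_1(G)\ge\od_4(F)$.

\begin{corollary}\label{cor:k3}
For every $n\ge6$,
\[
        2n-6\le\od_4\left(\KG(n,3)\right)\le2n-4.
\]
Hence, for every fixed $n\ge7$, it is NP-hard to decide whether an input graph
$G$ satisfies $\od_1(G)\le n$ or $\od_1(G)\ge2n-6$.
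\end{corollary}

\begin{proof}
The inequalities are \eqref{eq:main} with $k=3$ and $q=t=2$. Since
\eqref{eq:main} also gives $\od_3(\KG(n,3))=n$, Haviv's result applies with
$F=\KG(n,3)$.
\end{proof}

\begin{remark}
The corresponding bound in \cite{GH} is $3n/2-O(1)$, and it is observed there
that this reduction cannot produce a ratio greater than $2$. For large $n$,
Chawin and Haviv \cite{CH} have obtained an exponential hardness gap by a
different reduction. The hardness statement in Corollary~\ref{cor:k3} is
therefore of interest only for small $n$.
\end{remark}

\begin{remark}[Intersections and pairings]\label{rem:intersections}
The arguments of \cite{GH} are organized around the intersections $U_S\cap U_T$,
which play the role of common colors. The construction of Hu and Tang shows why
we use ranks of pairings instead. Suppose that $q\le t$, $n\ge3k-2$, and
$|S\cap T|=1$. Then the spaces in Proposition~\ref{prop:model} satisfy
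\[
        \rho(U_S,U_T)=q
        \qquad\text{but}\qquad
        U_S\cap U_T=0.
\]
Indeed, if $v_S(a)=v_T(b)$, then $a\,h_{T\setminus S}$ and $b\,h_{S\setminus T}$
agree at the $m$ points $\beta_i$. Both have degree less than $r+q(k-1)\le m$,
so they are equal. Hence $h_{S\setminus T}$, which has degree $q(k-1)\ge r$,
divides $a$, and $a=0$. In this representation of dimension $qn-2t$, the $q$
dimensions contributed by a common element appear in the residues
\eqref{eq:residue}, although the two spaces share no nonzero vector.
\end{remark}

\begin{remark}[Complex representations]
Theorem~\ref{thm:main} and Corollaries~\ref{cor:t1} and~\ref{cor:affine} remain
valid for subspaces of $\C^N$ with the Hermitian inner product. The upper bound
follows by complexification, and the proofs of the lower bounds are unchanged.
Positive definiteness is used in Lemmas~\ref{lem:fractional},
\ref{lem:saturation}, and~\ref{lem:sharing} and in \eqref{eq:orthogonal-sum}, so
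the argument does not apply as it stands to an arbitrary symmetric bilinear
form.
\end{remark}

\end{document}
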